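\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Outer commutators with a single non-commutator entry]{New concise words from outer commutators with a single non-commutator entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an outer commutator word and let $u_1,\ldots,u_r$ be words in disjoint sets of variables. Fern\'andez-Alcober and Pintonello proved that $w(u_1,\ldots,u_r)$ is concise if all the $u_i$ are non-commutator words. We show that one non-commutator entry is enough, provided that no $u_i$ is a law of $\Z\wr C_p$ for a prime $p$. The other entries need not be concise. They can even be arbitrary words outside the second derived subgroup of the free group, if the non-commutator entry is a suitable power $z^m$, and our condition on $m$ is sharp. We also determine which subwords of a lower central or derived word can be raised to arbitrary powers without losing conciseness.
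\end{abstract}

\maketitle

\section{Introduction}

By a word we mean an element of the free group $F$ on a countably infinite set of variables. Given a word $w$ and a group $G$, we write $w\{G\}$ for the set of values of $w$ in $G$, and $w(G)$ for the subgroup they generate. We call $w$ \emph{concise} if there is no group $G$ with $w\{G\}$ finite and $w(G)$ infinite. P.~Hall asked whether every word is concise. Ivanov \cite{Iv} gave a negative answer; see also \cite[Theorem 39.7]{Ol2}.

The elements of $F'$ are the \emph{commutator words}, and all other words are \emph{non-commutator words}. Words are \emph{disjoint} if no two of them share a variable. The \emph{outer commutator words} are built from single variables by repeatedly forming the commutator of two disjoint words. The main examples are the lower central words $\gamma_r$ and the derived words $\delta_h$. The following words are known to be concise.
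\begin{enumerate}
\item Non-commutator words and lower central words (P.~Hall, see \cite[Section 4.2]{Ro}), derived words (Turner-Smith \cite{TS}), and all outer commutator words (Wilson \cite{Wi}).
\item The Engel words $[x,{}_k\,y]$ with $k\le 4$ (Abdollahi and Russo \cite{AR}; Fern\'andez-Alcober, Morigi and Traustason \cite{FMT}).
\item The words $[u_1,u_2]$ and $[u_1,u_2,u_3]$, where the $u_i$ are disjoint non-commutator words (Delizia, Shumyatsky, Tortora and Tota \cite{DSTT}; Azevedo and Shumyatsky \cite{AS}).
\item The words $w(u_1,\ldots,u_r)$, where $w$ is an outer commutator word and the $u_i$ are disjoint non-commutator words. Fern\'andez-Alcober and Pintonello proved this for lower central and derived words in \cite{FP1}, settling a conjecture from \cite{AS}, and in general in \cite{FP2}.
\end{enumerate}

Our main result says that in (iv) only one entry has to be a non-commutator word, under a condition that can be checked in metabelian groups. For a word $u$, put
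\[
e(u)=\operatorname{lcm}\,\{q\ge 1 \mid u \text{ is a law of } \Z\wr C_q\},
\]
with $e(u)=1$ if this set is empty and $e(u)=0$ if it is infinite. Since $\Z\wr\Z$ generates the variety of metabelian groups, $e(u)=0$ exactly when $u\in F''$. As usual, $G^e$ denotes the subgroup generated by the $e$th powers in a group $G$.

\begin{thmA}
Let $w=w(x_1,\ldots,x_r)$ be an outer commutator word and let $u_1,\ldots,u_r$ be disjoint words. Then $w(u_1,\ldots,u_r)$ is concise in each of the following cases.
\begin{enumerate}
\item We have $e(u_i)=1$ for every $i$, and at least one $u_j$ is concise, for instance a non-commutator word.
\item Some $u_j$ is a non-commutator word that lies in $F^{e(u_i)}$ for every $i$.
\end{enumerate}
\end{thmA}

The equality $e(u)=1$ means that $u$ is not a law of $\Z\wr C_p$ for any prime $p$. It holds for non-commutator words, so Theorem A contains the theorem of \cite{FP1,FP2} quoted above. It also holds for all lower central and Engel words, and for all words $[x,y]c$ with $c\in\gamma_3(F)$. Moreover $e(u^n)=e(u)$ for $n\ne0$, because a commutator word takes its values in the torsion-free base group of $\Z\wr C_q$. For example,
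\[
\big[\,[x_1,{}_k\,y_1]^{a},\,[x_2,{}_l\,y_2]^{b},\,z^c\,\big]
\]
is concise for all positive integers $k,l,a,b,c$. In case (ii), all entries but one can be arbitrary words outside $F''$, Ivanov's word included. By \cite{FM}, all the resulting words are boundedly concise.

The next theorem shows that the hypotheses are sharp.

\begin{thmB}
Let $w=w(x_1,\ldots,x_r)$ be an outer commutator word, let $u_1,\ldots,u_r$ be non-trivial disjoint commutator words, let $z$ be a new variable and let $m\ge1$. Put $W=w(u_1^n,\ldots,u_r^n)$, where $n$ is a sufficiently large prime. Then $W$ is not concise, and $[W,z^m]$ is concise if and only if $e(u_i)$ divides $m$ for every $i$.
\end{thmB}

Thus, for disjoint words with $e(u_i)=1$, the word $w(u_1^{n_1},\ldots,u_r^{n_r})$ is concise for all non-zero exponents \emph{if and only if} at least one $u_i$ is a non-commutator word. Also, a non-trivial word $u$ satisfies $e(u)=1$ if and only if $[u^n,z]$ is concise for all $n$.

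According to \cite{FP1}, the variables of $\gamma_r$ and $\delta_h$ can be raised to arbitrary powers without losing conciseness. Our methods also handle powers of the intermediate commutators.

\begin{thmC}
Given positive integers $m_i$ and $n_i$, put $W_1=x_1^{m_1}$ and $W_i=[W_{i-1},x_i^{m_i}]^{n_i}$ for $2\le i\le r$. Assume that some $n_i$ exceeds $1$, and let $k$ be the largest such index. If each of the numbers
\[
\gcd(m_1,m_2),\ m_3,\ \ldots,\ m_k
\]
divides at least one of $m_{k+1},\ldots,m_r$, then $W_r$ is concise. Otherwise $W_r$ is not concise, provided that $n_k$ has a prime factor exceeding a bound that depends only on $m_1,\ldots,m_k,n_2,\ldots,n_{k-1}$.
\end{thmC}

We view $\delta_h$ as a complete binary tree, whose leaves are the variables and whose other vertices are the commutators formed in its construction.

\begin{thmD}
Let $M$ be a set of vertices of $\delta_h$. The words obtained by raising the vertices in $M$ to non-zero powers are all concise if and only if both of the following hold.
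\begin{enumerate}
\item Some leaf has no proper ancestor in $M$.
\item No vertex of $M$ has two incomparable descendants in $M$.
\end{enumerate}
\end{thmD}

In place of the linear series of \cite{FP1,FP2}, we work with the module of homomorphisms $u(G)\to\Q$ that take finitely many values on $u\{G\}$. For the negative results we follow Ivanov's idea of using extensions of Burnside-type groups. We twist these extensions by a finite group, as Brazil, Krasilnikov and Shumyatsky \cite{BKS} did with Ivanov's example; see also \cite{DST}. The only deep result we need is Coulon's construction of periodic quotients \cite{Co}, and the positive results do not depend on it.

Our negative results say nothing about small exponents. We also leave the following problem open.

\begin{prob}
Find the analogue of Theorem D for an arbitrary outer commutator word.
\end{prob}

\section{Preliminaries and outer commutator words}

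Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and commutators are left-normed.

\begin{defn}
For a normal subset $S$ of a group $G$, let $B(S)$ be the space of all homomorphisms $\lambda:\langle S\rangle\to\Q$ such that $\lambda(S)$ is finite. It is a left $\Q G$-module under $(g\lambda)(y)=\lambda(y^g)$. For a word $u$, we put $B_u(G)=B(u\{G\})$.
\end{defn}

Note that $((g-1)\lambda)(y)=\lambda([y,g])$. A submodule $\Lambda$ is of \emph{finite type} if $G$ acts on it through a finite quotient. If $V$ is generated by a normal subset $T$ of $G$, we write
\[
[V,\Lambda]=\sum_{v\in V}(v-1)\Lambda=\sum_{t\in T}(t-1)\Lambda.
\]
This is again a submodule. We will often use that a homomorphism to $\Q$ with finite image is zero.

\begin{lem}\label{basic}
Let $S$ be a normal subset of a group $G$.
\begin{enumerate}
\item If $g\in G$, $\lambda\in B(S)$ and $(g-1)^k\lambda=0$ for some $k\ge1$, then $g\lambda=\lambda$.
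\item If $S$ is finite and $\langle S\rangle$ is infinite, then $B(S)$ has a simple submodule of finite type.
\item If each $s\in S$ satisfies $s^k\in S$ for infinitely many $k$, then $B(S)=0$. In particular, $B_u(G)=0$ for every non-commutator word $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction we may take $k=2$. Then $\lambda(s^{g^j})=\lambda(s)+j\,((g-1)\lambda)(s)$ for $s\in S$ and $j\ge 1$. The left-hand side takes finitely many values, so $(g-1)\lambda$ vanishes on $S$.

(ii) The centralizer $C_G(S)$ has finite index in $G$. By Schur's Theorem $\langle S\rangle'$ is finite, so $\langle S\rangle$ maps onto $\Z$. Hence $B(S)=\operatorname{Hom}(\langle S\rangle,\Q)$ is non-zero, finite-dimensional and of finite type.

(iii) The first assertion follows from $\lambda(s^k)=k\lambda(s)$. If some variable has exponent sum $a\ne0$ in $u$, then all $a$th powers are values of $u$.
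\end{proof}

The next lemma explains the role of $e(u)$. For an Engel word $u$, it extends the result of \cite{FMT} that $[u(G),G]$ is finite whenever $u\{G\}$ is finite.

\begin{lem}\label{exponent}
For every word $u$ and every group $G$, the subgroup $G^{e(u)}$ acts trivially on $B_u(G)$.
\end{lem}

\begin{proof}
We may assume that $u\in F'$ and $e(u)\ne0$. The values of $u$ in $\Z\wr\Z=\langle a\rangle\wr\langle t\rangle$ are the elements $a^{p(t)}$, where $p$ runs over a subset $I$ of $\Z[t^{\pm1}]$. Since $e(u)\neq 0$, some $p\in I$ is non-zero.

Let $g\in G$ and $\lambda\in B_u(G)$. For every $y\in u(G)$, the rule $a\mapsto y$, $t\mapsto g$ defines a homomorphism $\Z\wr\Z\to G/u(G)'$. Hence $(p(g)\lambda)(y)$ lies in the finite set $\lambda(u\{G\})$, and so $p(g)\lambda=0$ for all $p\in I$. In particular, $\Lambda=\Q[g^{\pm1}]\lambda$ has finite dimension.

For $s\in u\{G\}$, the sequence $((g^j\lambda)(s))_{j\in\Z}$ takes finitely many values and satisfies a non-trivial linear recurrence, so it is periodic. Finitely many elements $s$ suffice to separate the elements of $\Lambda$. Therefore $g$ acts on $\Lambda$ with finite order.

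Suppose that a primitive $q$th root of unity $\zeta_q$ is an eigenvalue of $g$ on $\Lambda$. Then $p(\zeta_q)=0$ for all $p\in I$, so $u$ is a law of the quotient $\Z[\zeta_q]\rtimes\Z$ of $\Z\wr\Z$. For each divisor $d$ of $q$, this group contains a copy of $\Z[\zeta_d]\rtimes\Z$. The group $(\Z[t]/(t^q-1))\rtimes\Z$ embeds in the direct product of these copies, and it maps onto $\Z\wr C_q$. Hence $q$ divides $e(u)$. We conclude that $g^{e(u)}\lambda=\lambda$.
\end{proof}

Now let $S$ and $T$ be normal subsets of $G$, and put
\[
U=\langle S\rangle,\qquad V=\langle T\rangle,\qquad S\circ T=\{[s,t]\mid s\in S,\ t\in T\}.
\]
Then $S\circ T$ is a normal subset that generates $[U,V]$. Since $B(S\circ T)=B(T\circ S)$, the results below also hold with $S$ and $T$ interchanged.

\begin{lem}\label{slice}
Let $\lambda\in B(S\circ T)$ and $t\in T$.
\begin{enumerate}
\item The element $(t-1)\lambda$ is fixed by $U$.
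\item If $\lambda$ is fixed by $U$, then the map $\lambda_t:a\mapsto\lambda([a,t])$ on $U$ belongs to $B(S)$. Its restriction to $[U,V]$ is $(t-1)\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in S$ and $y\in[U,V]$ we have $[s^y,t]=[s,t]^{[s,y]}[s,y,t]$, with $[s,y]\in[U,V]$. Hence
\[
((s-1)(t-1)\lambda)(y)=\lambda([y,s,t])=\lambda([s,t])-\lambda([s^y,t]).
\]
Thus the homomorphism $(s-1)(t-1)\lambda$ has finite image, and (i) follows. Part (ii) follows from the identity $[ab,t]=[a,t]^b[b,t]$.
\end{proof}

\begin{thm}\label{propagate}
Let $S$ and $T$ be as above.
\begin{enumerate}
\item If a normal subgroup $N$ of $G$ acts trivially on $B(S)$ and on $B(T)$, then it acts trivially on $B(S\circ T)$.
\item If $B(T)=0$ and $V$ acts trivially on $B(S)$, then $B(S\circ T)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $B=B(S\circ T)$. By Lemma \ref{slice}, the elements of $[V,[V,B]]$ are restrictions of elements of $B(S)$, so
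\[
[N,[V,[V,B]]]=0.
\]
By Lemma \ref{basic}(i), $N\cap V$ acts trivially on $B$. Since $[N,V]\le N\cap V$, the actions of $N$ and $V$ on $B$ commute. Hence $[V,[V,[N,B]]]=0$, and $V$ acts trivially on $[N,B]$, again by Lemma \ref{basic}(i). By symmetry, so does $U$.

Let $\lambda\in[N,B]$. By Lemma \ref{slice}(ii), we have $\lambda([\,\cdot\,,t])\in B(S)$ and $\lambda([s,\cdot\,])\in B(T)$ for all $s\in S$ and $t\in T$. Therefore, for $g\in N$,
\[
\lambda([s,t]^g)=\lambda([s^g,t^g])=\lambda([s,t^g])=\lambda([s,t]).
\]
Thus $[N,[N,B]]=0$, and Lemma \ref{basic}(i) gives $[N,B]=0$.

(ii) By (i), every $\lambda\in B(S\circ T)$ is fixed by $V$. Hence $\lambda([s,\cdot\,])\in B(T)=0$ for all $s\in S$, and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G$ be a group and put $N=u_j(G)$. In both cases, $N$ acts trivially on every $B_{u_i}(G)$ by Lemma \ref{exponent}. Also $B_{u_j}(G)=0$. In case (ii) this is Lemma \ref{basic}(iii). In case (i), a non-zero $\lambda\in B_{u_j}(G)$ would be fixed by $G$, and then $u_j$ would have finitely many values and an infinite verbal subgroup in $G/\ker\lambda$.

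If $\alpha$ and $\beta$ are disjoint words, then $[\alpha,\beta]\{G\}=\alpha\{G\}\circ\beta\{G\}$. So, by Theorem \ref{propagate}(i), $N$ acts trivially on $B_v(G)$ for every word $v$ formed in the construction of $W=w(u_1,\ldots,u_r)$ from the $u_i$. Those $v$ that involve $u_j$ satisfy $v(G)\le N$. Applying Theorem \ref{propagate}(ii) to them in turn, starting from $u_j$, we get $B_W(G)=0$. By Lemma \ref{basic}(ii), $W$ is concise.
\end{proof}

The same argument, together with Lemma \ref{basic}(iii), gives the following extension of the theorem on normal subgroups in \cite{FP1,FP2}.

\begin{cor}
Let $w=w(x_1,\ldots,x_r)$ be an outer commutator word and let $S_1,\ldots,S_r$ be normal subsets of a group. Assume that each $s\in S_i$ satisfies $s^k\in S_i$ for infinitely many $k$. If the set $\{w(s_1,\ldots,s_r)\mid s_i\in S_i\}$ is finite, then it generates a finite subgroup.
\end{cor}

\section{Periodic quotients of free groups}

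All our non-concise words come from the theorem below, which we prove in this section. An element has \emph{genus at most $g$} in a group $H$ if it is a product of $g$ commutators of elements of $H$. For $g=0$ this means that it is trivial.

\begin{thm}\label{functional}
For every $g\ge1$ there are integers $f_0$ and $n_0$ with the following property. Let $n\ge n_0$ be a prime and let $\Phi$ be a non-abelian free group of finite rank. Let $N$, $R$ and $L$ be normal subgroups of $\Phi$ such that $\Phi/N$ is torsion-free, $N\le R$ and $N^n\le L$. Then there is a homomorphism $\varphi$ from $N^n$ to the additive group of $\Q[\Phi/R]$ such that:
\begin{enumerate}
\item $\varphi(y^a)=\varphi(y)\cdot aR$ for all $y\in N^n$ and $a\in\Phi$.
\item Let $c\in N$ have genus at most $g$ in $R$. If $c\in L$, then $\varphi(c^n)=0$. Otherwise $\varphi(c^n)=f\gamma$, where $\gamma\in\Phi/R$ and $f$ is an integer with $1\le|f|\le f_0$.
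\end{enumerate}
\end{thm}

We first state what we need from \cite{Co}, which builds on the work of Delzant and Gromov \cite{DG}. A geodesic space is $\delta$-hyperbolic if, for every geodesic triangle, the fibres of the map to its comparison tripod have diameter at most $\delta$. Standard facts on these spaces can be found in \cite{BH}.

\begin{defn}
Fix $\delta,\varepsilon,\Delta>0$ and a function $\kappa:(0,\infty)\to(0,\infty)$. Let a group $H$ act by isometries on a $\delta$-hyperbolic geodesic space $X$. An element of $H$ is \emph{short} if it moves some point by at most $\Delta$. A subset $P$ of $H$ is \emph{thin} if the following hold.
\begin{enumerate}
\item $P$ is closed under conjugation and inversion, and no element of $P$ is conjugate to its inverse.
\item Each $h\in P$ is short, and $d(x,h^jx)\ge\varepsilon|j|$ for all $x\in X$ and $j\in\Z$.
\item If $h,h'\in P$ both move $x$ and $y$ by at most $a$, and $d(x,y)\ge\kappa(a)$, then $h'=h^{\pm1}$.
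\end{enumerate}
\end{defn}

\begin{thm}[Coulon]\label{coulon}
There are $\delta,\varepsilon,\Delta,\kappa$ and $n_1$ with the following property. Let $\Phi$ be a non-abelian free group of finite rank, let $N$ be a normal subgroup with $\Phi/N$ torsion-free, and let $n\ge n_1$ be odd. Then $\Phi/N^n$ is the direct limit of a sequence $\Phi=G_0\to G_1\to\cdots$, where each $G_k$ acts on a $\delta$-hyperbolic geodesic space and:
\begin{enumerate}
\item $G_{k+1}=G_k/\langle h^n\mid h\in P_k\rangle$ for a thin subset $P_k$ of $G_k$ contained in the image of $N$.
\item The centralizer in $G_k$ of each $h\in P_k$ is $\langle h\rangle$.
\item The elements of finite order of $G_k$ are short. Every element of finite order of $G_{k+1}$ is the image of an element of finite order of $G_k$ or of a power of an element of $P_k$.
\end{enumerate}
\end{thm}

This is the sequence obtained by iterating \cite[Proposition 6.1]{Co}, as in the proof of \cite[Theorem 6.9]{Co}. We indicate how the notation there translates into ours. One starts with a Cayley tree of $\Phi$ with long edges, takes $\nu_0=1$, and fixes the auxiliary integer $n_1$ of that proposition once and for all. The bounds given there for the hyperbolicity constant, the injectivity radius and the invariant $A$ are then independent of $k$ and of $n\ge n_1$. They provide $\delta$, $\varepsilon$ and $\kappa$, respectively. The set $P_k$ consists of the primitive loxodromic elements of the image of $N$ whose translation length is at most a fixed constant.

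The description of elementary subgroups in \cite[Section 5]{Co} gives the second assertion of (iii). It also shows that the loxodromic elementary subgroups of the image of $N$ remain infinite cyclic. As $\Phi/N$ is torsion-free, the maximal elementary subgroup of $G_k$ containing $h\in P_k$ is therefore $\langle h\rangle$. Finally, we replace the length spaces of \cite{Co} with the graphs in which points at distance at most $1$ are adjacent. We enlarge $\Delta$ so that every finite group of isometries has an orbit of diameter at most $\Delta$.

From now on $\delta,\varepsilon,\Delta,\kappa$ are as in Theorem \ref{coulon}. The next lemma is a version of Olshanskii's lemma on polygons \cite{Ol3}. We include a proof, by his method of cutting along short chords, because we need to control orientations. Degenerate sides are allowed.

\begin{lem}\label{polygon}
Let $D\ge5\delta$. In a $\delta$-hyperbolic geodesic space, consider an oriented geodesic polygon with $\nu\ge5$ sides, and a set of its sides of total length greater than $(22D+40\delta)\nu$. Then there are positively oriented segments $[x,y]$, on one of these sides, and $[y',x']$, on another side of the polygon, both of length greater than $D$, with $d(x,x')\le5\delta$ and $d(y,y')\le5\delta$.
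\end{lem}

\begin{proof}
The sides of a geodesic $j$-gon can be cut into at most $4j-6$ segments, matched in pairs by orientation-reversing isometries that move points by at most $(j-2)\delta$. For $j=3$ this is the definition of hyperbolicity. In general, remove a triangle along a diagonal, apply induction, and transfer the segments on the diagonal to the other two sides of the triangle. This splits at most one pair and creates one new pair.

Put $s=\nu-4$. We claim that the polygon can be cut, along geodesic chords of total length at most $20\delta(s-\sqrt s)$, into at most $s$ polygons with at most $7$ sides each. This is trivial for $s\le3$. For $s\ge4$, divide the polygon into four consecutive paths, each with at least $\lfloor\nu/4\rfloor$ sides. The geodesic quadrilateral on their endpoints has two opposite sides at distance at most $2\delta$. Each of its sides lies within $\delta\lceil\log_2\nu\rceil$ of the corresponding path. So two opposite paths are joined by a chord of length at most
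\[
2\delta(1+\lceil\log_2\nu\rceil)\le5\delta\sqrt s.
\]
This chord yields two polygons with $s_1+4$ and $s_2+4$ sides, where $s_1+s_2=s$ and $s_i\ge\lfloor s/4\rfloor\ge s/7$. Then $\sqrt{s_1}+\sqrt{s_2}\ge\frac54\sqrt s$, and the claim follows by induction.

Apply the first paragraph to each piece. The segments of length at most $D$ have total length at most $22D\nu$. Those matched with parts of chords have total length at most $40\delta\nu$. Hence some segment of length greater than $D$ on one of the given sides is matched with a segment of the original polygon. Since $D\ge5\delta$ and the matching reverses orientation, these two segments cannot lie on the same side.
\end{proof}

We now prove a cancellation lemma on surfaces. Arguments of this kind go back to Olshanskii \cite{Ol1}. It is essential here that the bound is linear in $m$.

\begin{lem}\label{cancel}
There is a positive integer $C$, depending only on $\delta,\varepsilon,\Delta,\kappa$, with the following property. Let $P$ be a thin subset of $H$, let $z\in H$ be short, and let $h_1,\ldots,h_m\in P$, with $m\ge1$. Suppose that $zh_1^{e_1}\cdots h_m^{e_m}$ has genus at most $g$, where the $e_i$ are positive and
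\[
e_1+\cdots+e_m>C(g+m).
\]
Then there are $i\ne j$ such that $h_j$ is conjugate to $h_i^{-1}$, and some product of one conjugate of each of $z$, $h_i^{e_i-e_j}$ and $h_l^{e_l}$ $(l\ne i,j)$ has genus at most $g$.
\end{lem}

\begin{proof}
By stability of quasi-geodesics there is a constant $\mu$ such that, whenever $h\in P$ moves $x$ by at most $\Delta$, any geodesic $[x,h^ax]$ is within Hausdorff distance $\mu$ of $\{x,hx,\ldots,h^ax\}$. Choose $D$ with
\[
D>\Delta+3\mu+10\delta+1,\quad D\ge\kappa(\Delta+2\mu+10\delta),\quad
\varepsilon(D-2\mu)>\Delta(4\mu+10\delta),
\]
and let $C\ge24(22D+40\delta)/\varepsilon$.

Put $h_0=z$ and $e_0=1$. Let $\Sigma$ be a compact oriented surface of genus $g$ with boundary components $\partial_0,\ldots,\partial_m$. By hypothesis, there is a homomorphism $\rho:\pi_1(\Sigma)\to H$ sending the class of each $\partial_i$ to that of $h_i^{e_i}$. Mark $e_i$ points on $\partial_i$. To each boundary line $\ell$ of the universal cover lying over $\partial_i$ we attach a conjugate $h_\ell$ of $h_i$, such that $\rho$ sends the positive generator of the stabilizer of $\ell$ to $h_\ell^{e_i}$. We map the successive marked points of $\ell$ to the points $h_\ell^ax_\ell$ ($a\in\Z$) of $X$, where $h_\ell$ moves $x_\ell$ by at most $\Delta$. These choices can be made $\rho$-equivariantly. Call the resulting map $\xi$.

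A \emph{net} consists of a finite graph in $\Sigma$ and an equivariant extension of $\xi$ to the lifts of its vertices. We require that the graph contain $\partial\Sigma$, that its vertices on $\partial\Sigma$ be the marked points, and that its complement be an open disc. Edges and vertices not contained in $\partial\Sigma$ are \emph{inner}. The length of an inner edge is the distance between the images of the endpoints of a lift, and the length of the net is the sum of the lengths of its inner edges.

Choose a net whose length exceeds the infimum by less than $1$. Removing inner vertices of degree $1$ or $2$ does not increase the length, so we assume that there are none. If there are $a$ inner vertices and $b$ inner edges, then $3a\le2b$, and $b-a=2g+m$ by Euler's formula. Hence $b\le3(2g+m)$.

The boundary of a lift of the disc consists of $2b$ inner edges and at most $2b$ paths on boundary lines. These paths cover each edge of $\partial\Sigma$ once, in the positive direction. Applying $\xi$ to the endpoints of these edges and paths, and joining the images by geodesics, we obtain a polygon in $X$. After adding degenerate sides, it has $24(g+m)$ sides. Those coming from $\partial_1,\ldots,\partial_m$ have total length at least $\varepsilon(e_1+\cdots+e_m)$. So Lemma \ref{polygon} provides segments $[x,y]$ and $[y',x']$, where $[x,y]$ comes from a path on a line $\ell$ over some $\partial_i$ with $i\ge1$.

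There are marked points $p$ and $q$ on this path with $d(\xi(p),x)\le\mu$ and $d(\xi(q),y)\le\mu$. The point $p$ strictly precedes $q$. Otherwise $\xi(q)$ would be within $\mu$ of a geodesic from the start of the side to $\xi(p)$, which would give $d(x,y)\le3\mu$.

Since $D>\Delta$, the segment $[y',x']$ does not come from $\partial_0$. Suppose that it comes from an inner edge. Subdivide this edge by two new vertices, whose lifts on the given side are mapped to $y'$ and $x'$. Join them to $q$ and $p$, respectively, by disjoint arcs across the disc. This cuts the disc into three discs. The middle part of the subdivided edge separates the middle disc from one of the other two. Delete it, and then delete an inner edge that separates the two remaining discs. We get a net whose length is smaller by at least $D-2(\mu+5\delta)>1$, a contradiction.

Thus $[y',x']$ comes from a line $\ell'$ over some $\partial_j$ with $j\ge1$. Both $h=h_\ell$ and $h'=h_{\ell'}$ move $x$ and $y$ by at most $\Delta+2\mu+10\delta$, so $h'=h^{\pm1}$. We have $d(h^tx,y)\le2\mu$ for some $t\ge(D-2\mu)/\Delta$. Arguing in the same way on $\ell'$, we get $d((h')^{t'}y,x)\le2\mu+10\delta$ for some $t'>0$. If $h'=h$, then $\varepsilon(t+t')\le4\mu+10\delta$, contrary to the choice of $D$. Hence $h'=h^{-1}$, and $i\ne j$ because $P$ is thin.

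Join $\ell$ to $\ell'$ by a simple arc across the lifted disc and project it to $\Sigma$. Remove a regular neighbourhood of the union of this arc with $\partial_i$ and $\partial_j$. What remains is a surface of genus $g$, in which $\partial_i$ and $\partial_j$ have been replaced with a single boundary component. Under $\rho$, this component goes to the class of $h^{e_i}(h')^{e_j}=h^{e_i-e_j}$, as required.
\end{proof}

\begin{cor}\label{lift}
Let $P$ be a thin subset of $H$, let $h\in P$ and let $z\in H$ be short. Let $n>C(g+2)$, and let $y$ be a product of $n$th powers of elements of $P$.
\begin{enumerate}
\item If $h^f$ has genus at most $g$, then $|f|\le C(g+1)$.
\item If $zy$ has genus at most $g$, then so does $z$.
\item If $z$ is central, $n\nmid f$ and $zh^fy$ has genus at most $g$, then so does $zh^{f'}$ for some $f'\equiv f\pmod n$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is the case $m=1$ of Lemma \ref{cancel}. For (ii) and (iii), suppose that $y$ has $m\ge1$ factors. Then $nm>C(g+m+1)$, so the lemma applies. It either removes two $n$th powers or, in (iii), removes one and changes $f$ by $\pm n$. After reordering and conjugating the factors, we conclude by induction on $m$.
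\end{proof}

\begin{proof}[Proof of Theorem \ref{functional}]
Put $f_0=C(g+1)$ and $g_1=2gf_0$, and take $n_0>\max\{n_1,C(g_1+2)\}$. Let $A$ be the right $\Phi$-module $\Q[\Phi/R]$. In this proof we write $A$ multiplicatively, and $v\in A$ stands for the identity element of the ring $\Q[\Phi/R]$.

We construct successive quotients $E_0=A\rtimes\Phi,\,E_1,\,E_2,\ldots$, in which $A$ stays embedded and $E_k/A=G_k$, with $G_k$ as in Theorem \ref{coulon}. Let $R_k$ be the image of $A\times R$ in $E_k$, so that $A$ is central in $R_k$. Genus in $E_k$ will always mean genus in $R_k$. Since $N^n\le L$, every $E_k$ maps onto $\Phi/L$. We maintain the following two properties.
\begin{itemize}
\item[(a)] The only element of $A$ of genus at most $g_1$ in $E_k$ is $1$.
\item[(b)] Let $c\in E_k$ have genus at most $g$ and finite order modulo $A$. If $c$ is trivial in $\Phi/L$, then $c^n=1$. Otherwise $c^n$ is conjugate to $v^f$, with $1\le|f|\le f_0$.
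\end{itemize}
Both hold in $E_0$, because $R_0'=R'$. Assume that they hold in $E_k$.

Choose representatives of $P_k$ up to conjugation and inversion, and let $h$ be one of them. Every lift of $h$ to $E_k$ lies in $R_k$ and centralizes $A$. If an element of genus at most $g$ maps to $h^f$, then $|f|\le f_0$ by Corollary \ref{lift}(i). We claim that $h$ has a lift $h_*$ such that
\begin{equation}\label{star}
\text{every element of genus at most $g$ over $h^f$, with $f\ne0$, equals $h_*^f$.}
\end{equation}
If there is no such element, any lift will do. Otherwise take one, say $c$ over $h^f$. As $A$ is divisible, $c=h_*^f$ for some lift $h_*$. Let $c'=h_*^{f'}a$ be another such element, with $a\in A$. Then $a^f=(c')^fc^{-f'}$ has genus at most $g_1$. By (a), and since $A$ is torsion-free, $a=1$. This proves the claim.

Put $v_h=1$ if $h$ is trivial in $\Phi/L$, and $v_h=v$ otherwise. Let $\hat h=h_*v_h^{-1/n}$, and let $\hat P$ be the set of all $E_k$-conjugates of the elements $\hat h^{\pm1}$. The preimage of $C_{G_k}(h)=\langle h\rangle$ centralizes $\hat h$, and $h$ is not conjugate to $h^{-1}$. Hence $\hat P$ maps bijectively onto $P_k$. It follows that $\hat P$ is a thin subset of $R_k$, for the action through $G_k$. We define
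\[
E_{k+1}=E_k/\langle x^n\mid x\in\hat P\rangle.
\]
The elements of $A$ are short. Corollary \ref{lift}(ii), applied in $R_k$ with genus $0$, shows that $A$ embeds in $E_{k+1}$. Applied with genus $g_1$, it gives (a) for $E_{k+1}$.

Now let $c\in E_{k+1}$ be as in (b). By Theorem \ref{coulon}(iii), there are two cases. In the first, $c$ has a preimage $z\in R_k$ of finite order modulo $A$. Then $z$ is short, so it has genus at most $g$ by Corollary \ref{lift}(ii), and we apply (b) in $E_k$.

In the second case, after conjugation, $c$ has a preimage $z\hat h^f$, where $z\in A$, $h$ is a representative and $n\nmid f$. By Corollary \ref{lift}(iii), we may change $f$ modulo $n$ so that this preimage has genus at most $g$. Then $1\le|f|\le f_0$, and the preimage equals $h_*^f$ by \eqref{star}. Therefore $c^n=v_h^f$. Since $h^n$ is trivial in $\Phi/L$ and $f$ is coprime to $n$, the element $c$ is trivial in $\Phi/L$ if and only if $h$ is. This proves (b).

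Let $E$ be the direct limit of the $E_k$. Then $A$ embeds in $E$ and $E/A=\Phi/N^n$. The composite $\Phi\to E_0\to E$ maps $N^n$ into $A$, and we let $\varphi$ be its restriction to $N^n$. Part (i) is clear. Every $c\in N$ has finite order in some $G_k$, so part (ii) follows from (b).
\end{proof}

\section{Non-concise words}

We will use the fact that a non-trivial element $c$ of a free group $\Phi$ lies outside $\Phi^n$ for all large primes $n$. Indeed, the Magnus expansion of $c$ has a non-zero coefficient in some degree $d\ge1$. Reduce it modulo $n$ and modulo the terms of degree greater than $d$. For large $n$, this gives a non-trivial element of a group of exponent $n$.

\begin{thm}\label{negative}
Let $w=w(x_1,\ldots,x_r)$ be an outer commutator word and let $q\ge1$. Let $u_1,\ldots,u_r$ be non-trivial disjoint commutator words, at least one of which is a law of $\Z\wr C_q$. Then for all sufficiently large primes $n$, no word
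\[
\big[\,w(u_1^n,\ldots,u_r^n)^k,\,z_1^{m_1},\ldots,z_s^{m_s}\big]
\]
is concise, where $k\ne0$, $s\ge0$, the $z_i$ are distinct new variables, and $q$ divides none of the $m_i$.
\end{thm}

\begin{proof}
We may assume that $x_1,\ldots,x_r$ appear in $w$ from left to right. Let $J$ be the set of indices $i$ for which $u_i$ is a law of $\Z\wr C_q$. Let $\Phi$ be free on the variables of the $u_i$ and one more generator $z$. Map $\Phi$ onto $C_q=\langle t\rangle$ by sending $z$ to $t$ and the other generators to $1$. We write $\bar a$ for the image of $a\in\Phi$, and $R$ for the kernel.

We first bound the genus of the values of the $u_i$. Let $i\in J$ and let $F_i$ be the free group on the variables of $u_i$. If $R_0$ is the kernel of a homomorphism $F_i\to C_q$, then $F_i/R_0'$ embeds in a direct power of $\Z\wr C_q$, by the Kaloujnine--Krasner theorem. Hence $u_i\in R_0'$. There are finitely many such $R_0$, and each homomorphism $F_i\to\Phi$ maps one of them into $R$. So there is $g$ such that all values of $u_i$ in $\Phi$ have genus at most $g$ in $R$ if $i\in J$, and in $\Phi$ if $i\notin J$.

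Let $n$ be a large prime, and put $N=\Phi'$ and $K=N^n$. We apply Theorem \ref{functional} twice. With $R$ as above and $L=K$, it gives $\varphi:K\to\Q C_q$. With $\Phi$ in place of $R$ and with $L=R'K$, it gives a conjugation-invariant homomorphism $\psi:K\to\Q$. Note that $\psi$ vanishes on all values of $u_j^n$ for $j\in J$.

Next we define homomorphisms $\chi_1,\ldots,\chi_r:K\to\Q C_q$. For $i\in J$, let $\pi_i$ be the endomorphism of $\Phi$ that kills the variables of all $u_j$ with $j\ne i$ and fixes the other generators. Fix $j_0\in J$ and put $\chi_{j_0}=\varphi\circ\pi_{j_0}$. For the other $i\in J$, let $\chi_i$ be $\varphi\circ\pi_i$ followed by the augmentation map to $\Q$.

For $i\notin J$, we use an epimorphism $\Phi\to\Z\wr C_q$ that maps $R$ into the base group. Choose an endomorphism $\pi_i$ of $\Phi$, independently of $n$, that kills the variables of all $u_j$ with $j\ne i$, and such that $\pi_i(u_i)$ is non-trivial in $\Z\wr C_q$. For large $n$ this element stays non-trivial in $C_n\wr C_q$, so it lies outside $R'K$. Put $\chi_i=\psi\circ\pi_i$.

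For large $n$, these maps have the following properties.
\begin{itemize}
\item[(a)] For $y\in K$ and $a\in\Phi$ we have $\chi_{j_0}(y^a)=\chi_{j_0}(y)\bar a$. The other $\chi_i$ are conjugation-invariant.
\item[(b)] If $i\notin J$ and $j\in J$, then $\chi_i$ vanishes on $u_j^n\{\Phi\}$. If $i$ and $j$ are both in $J$ or both outside $J$, then $\chi_i$ takes finitely many values on this set.
\item[(c)] We have $\chi_i(u_j^n)=0$ for $j\ne i$, while $\chi_i(u_i^n)$ is a unit of $\Q C_q$.
\end{itemize}

Since $K$ is free, there is a homomorphism from $K$ to the group of upper unitriangular matrices of size $r+1$ over $\Q C_q$ whose superdiagonal is $(\chi_1,\ldots,\chi_r)$. The upper right entry defines a homomorphism $\lambda:\gamma_r(K)\to\Q C_q$. For any outer commutator word $\omega$ in $x_1,\ldots,x_r$ and any $y_1,\ldots,y_r\in K$, we have
\[
\lambda(\omega(y_1,\ldots,y_r))=\sum_{\sigma\in \operatorname{Sym}(r)}a_\sigma\,\chi_1(y_{\sigma(1)})\cdots\chi_r(y_{\sigma(r)}).
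\]
Here $a_\sigma$ is the coefficient of $x_{\sigma(1)}\cdots x_{\sigma(r)}$ when $\omega$ is expanded as a Lie monomial.

Taking $\omega=\gamma_r$ and using (a), we get $\lambda(y^a)=\lambda(y)\bar a$ for all $y\in\gamma_r(K)$ and $a\in\Phi$. In particular, $\ker\lambda$ is normal in $\Phi$. Now take $\omega=w$ and $y_j\in u_j^n\{\Phi\}$. By (b), only the permutations that preserve $J$ contribute, and $\lambda$ takes finitely many values on the set of values of $W=w(u_1^n,\ldots,u_r^n)$. By (c), $\lambda(W)=\prod_i\chi_i(u_i^n)$ is a unit.

Finally, for $y\in W\{\Phi\}$ and $a_1,\ldots,a_s\in\Phi$,
\[
\lambda([y^k,a_1^{m_1},\ldots,a_s^{m_s}])=k\,\lambda(y)(\bar a_1^{\,m_1}-1)\cdots(\bar a_s^{\,m_s}-1).
\]
This expression takes finitely many values. It is non-zero for $y=W$ and $a_1=\cdots=a_s=z$, as one sees by mapping $t$ to a primitive $q$th root of unity. So the word in the statement has finitely many values in $\Phi/\ker\lambda$, and one of them has infinite order.
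\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem \ref{negative} with $q=1$ and $s=0$ shows that $W$ is not concise. If every $e(u_i)$ divides $m$, then $[W,z^m]$ is concise by Theorem A(ii). Otherwise some $u_i$ is a law of $\Z\wr C_q$ with $q\nmid m$, and we apply Theorem \ref{negative} with $s=1$.
\end{proof}

\section{Lower central and derived words}

We need two more lemmas. In the first one, $S$, $T$, $U$ and $V$ are as in Lemma \ref{slice}.

\begin{lem}\label{descent}
Assume that $B(T)=0$, and let $\Lambda$ be a simple submodule of $B(S\circ T)$ of finite type. Then $V$ acts non-trivially on $\Lambda$, and $\Lambda$ is isomorphic to a submodule of $B(S)$.
\end{lem}

\begin{proof}
Since $B(T)=0$, Lemma \ref{slice}(ii) shows that $V$ fixes no non-zero element of $\Lambda$. Hence $\Lambda=[V,\Lambda]$, and $U$ acts trivially on $\Lambda$ by Lemma \ref{slice}(i).

Let $\Lambda_1\le B(S)$ be the span of the maps $\lambda_t$, for $\lambda\in\Lambda$ and $t\in T$. It is a submodule, since $g\lambda_t=(g\lambda)_{gtg^{-1}}$. Restriction to $[U,V]$ is a module homomorphism from $\Lambda_1$ onto $[V,\Lambda]=\Lambda$. Its kernel $Z$ consists of the elements of $\Lambda_1$ fixed by $V$. Now $C_V(\Lambda)$ acts trivially on $Z$ and on $\Lambda_1/Z$, and hence on $\Lambda_1$ by Lemma \ref{basic}(i). So $V$ acts on $\Lambda_1$ through a finite group, and $\Lambda_1=Z\oplus[V,\Lambda_1]$. The second summand is isomorphic to $\Lambda$.
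\end{proof}

\begin{lem}\label{marginal}
Let $u$ be obtained from an outer commutator word by raising some of its variables and intermediate commutators to non-zero powers. Let $x$ be a variable of $u$, and let $v_1,\ldots,v_s$ be the words with which commutators are taken, in this order, on the way from $x$ to $u$. Then, for every group $G$,
\[
[v_1(G),[v_2(G),\ldots,[v_s(G),B_u(G)]\ldots]]=0.
\]
\end{lem}

\begin{proof}
Fix $b_i\in v_i\{G\}$ for each $i$, and substitute an element $y\in u(G)$ for $x$. We obtain a value of $u$ congruent to $[y,b_1,\ldots,b_s]^a$ modulo $u(G)'$, where $a\ne0$ depends only on $u$ and $x$. So, for $\lambda\in B_u(G)$, the homomorphism $(b_1-1)\cdots(b_s-1)\lambda$ has finite image, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $d_2=\gcd(m_1,m_2)$, and $d_i=m_i$ for $3\le i\le k$. Suppose that the divisibility condition holds but $W_r$ is not concise. By Lemma \ref{basic}(ii), some $B_{W_r}(G)$ has a simple submodule $\Lambda$ of finite type. Repeated use of Lemma \ref{descent} shows that $\Lambda$ embeds in $B_{W_k}(G)$, and that $G^{m_j}$ acts non-trivially on $\Lambda$ for every $j>k$.

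Each $G^{d_i}$ contains one of these subgroups, so it also acts non-trivially. As $G^{d_2}=G^{m_1}G^{m_2}$, we can write $\{1,2\}=\{a,b\}$ in such a way that $G^{m_b}$ acts non-trivially. Since $\Lambda$ is simple, $[G^{m_i},\Lambda]=\Lambda$ for $i=b,3,\ldots,k$. This contradicts Lemma \ref{marginal}, applied to $W_k$ and the variable $x_a$.

Conversely, suppose that some $d_i$ divides none of $m_{k+1},\ldots,m_r$. In $\Z\wr C_{d_i}$, both $W_{i-1}$ and $x_i^{m_i}$ take their values in the base group. Hence $u=[W_{k-1},x_k^{m_k}]$ is a law of this group. If $n$ is a prime factor of $n_k$, then
\[
W_r=\big[(u^n)^{n_k/n},x_{k+1}^{m_{k+1}},\ldots,x_r^{m_r}\big].
\]
By Theorem \ref{negative}, this word is not concise once $n$ is large in terms of $u$ and $d_i$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Assume (i) and (ii), and fix the exponents and a group $G$. Call a vertex \emph{exposed} if it has no proper ancestor in $M$. Leaves have height $0$. We claim that if $u$ is the word at an exposed vertex of height $j$, then $G^{(j)}$ acts trivially on $B_u(G)$.

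For a leaf we have $B_u(G)=0$. Let $j\ge1$. If the vertex is not in $M$, then its children are exposed, and the claim follows by induction from Theorem \ref{propagate}(i). If it is in $M$, then by (ii) its descendants in $M$ lie on a single path to a leaf. For this leaf, the words $v_i$ of Lemma \ref{marginal} are copies of $\delta_0,\ldots,\delta_{j-1}$. Hence $(g-1)^jB_u(G)=0$ for $g\in G^{(j)}$, and the claim follows from Lemma \ref{basic}(i).

By (i), there is an exposed leaf. The vertices on the path from it to the root are exposed, and so are their siblings. The word at height $j$ on this path takes its values in $G^{(j)}$, which acts trivially on the module of its sibling by the claim. Applying Theorem \ref{propagate}(ii) along the path, we get $B_W(G)=0$ for the word $W$ at the root. So $W$ is concise.

If (i) fails, then no maximal vertex of $M$ is a leaf, and every leaf lies below exactly one of them. Give these vertices a large prime exponent $n$, and all other vertices exponent $1$. The resulting word is not concise, by Theorem B.

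If (ii) fails, let $\tau\in M$ have incomparable descendants $\tau_1,\tau_2\in M$. Give $\tau_1$ and $\tau_2$ exponent $30$, give $\tau$ a large prime exponent $n$, and give all other vertices exponent $1$. Let $c^n$ be the word at $\tau$ and $W$ the word at the root. Let $\Phi$ be free on the variables of $W$, and let $R$ be the kernel of an epimorphism from $\Phi$ onto $A_5$, which has exponent $30$.

The word at the lowest common ancestor of $\tau_1$ and $\tau_2$, before any power is taken there, is a commutator of two words with values in $R$. Each further commutator at most doubles the genus in $R$. So the values of $c$ have bounded genus in $R$.

The group $\Phi/R'$ is torsion-free. Indeed, suppose that $a$ has finite order modulo $R'$. The free group $\langle a\rangle R$ has torsion-free abelianization, so $a\in(\langle a\rangle R)'\le R$, and then $a\in R'$.

Theorem \ref{functional}, with $N=R'$ and $L=N^n$, now gives an equivariant homomorphism $\varphi:N^n\to\Q A_5$. It takes finitely many values on $c^n\{\Phi\}$, and $\varphi(c^n)$ is a unit. Let $v_1,\ldots,v_s$ be the derived words with which commutators are taken on the way from $\tau$ to the root. Then $\varphi$ maps the values of $W$ to the elements
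\[
\pm\varphi(y)(b_1-1)\cdots(b_s-1),\qquad y\in c^n\{\Phi\},\quad b_i\in v_i\{A_5\}.
\]
There are finitely many of these. Each $v_i\{A_5\}$ generates $A_5$, so some product $(b_1-1)\cdots(b_s-1)$ acts as a non-zero map on a non-trivial simple $\Q A_5$-module. Thus $W$ has finitely many values in $\Phi/\ker\varphi$, and one of them has infinite order.
\end{proof}

\end{document}
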